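\documentclass[prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A Sharp Spacetime Monogamy Law for Binary and Multiple Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pseudo-density operators have been proposed as a way around the conflict between black hole evaporation and the monogamy of entanglement, first for one black hole and then for a binary with a Greenberger--Horne--Zeilinger (GHZ) state. We determine how far monogamy can fail if the operator is to describe actual sequential measurements. Let an exterior system have GHZ fidelities $F_K$ with mutually spacelike groups of interior events. We prove that $\sum_K|F_K|^{\epsilon_K}\le1+o(1)$ as the entanglement of the target state grows, with an explicit error term. The exponent is $1$ for a group spacelike to the exterior event and $2$ otherwise. Explicit processes attain this law for any number of black holes and any causal ordering of the groups inside them, provided each hole is either spacelike to the exterior event or in its future. For spacelike groups in the future of that event we also solve the problem exactly in finite dimension. The best common visibility is the square root of the optimal cloning value. For a binary and qubits, the best GHZ fidelity is $(1+\sqrt6)/4\approx0.862$, against $3/4$ for density operators.
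\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

General relativity predicts black holes, and quantum field theory predicts that they evaporate~\cite{hawking}. Each outgoing Hawking quantum is entangled with a partner behind the horizon. If the evaporation is unitary, a late quantum must also be entangled with the earlier radiation. The two demands conflict with the monogamy of entanglement~\cite{amps}. For qubits, monogamy is expressed by the Coffman--Kundu--Wootters (CKW) inequality~\cite{ckw,ov}, which implies
\begin{equation}\label{ckw}
\sum_k C_{ok}^2\le1 ,
\end{equation}
where $C_{ok}$ is the concurrence between a qubit $o$ and its $k$th partner.

One response is that some of these correlations may be temporal. Grudka \emph{et al.}\ showed that causal contact between the systems can imitate a failure of monogamy~\cite{grudka}; see also Ref.~\cite{nowak}. Marletto \emph{et al.}~\cite{marletto} described the evaporation by a pseudo-density operator (PDO)~\cite{fjv}, which treats spacelike and timelike measurements together and need not be positive. Mitra, Chattopadhyay, Paul and Zarikas~\cite{mitra} carried the proposal over to a binary black hole. In their model two particles of a GHZ triple fall into the two holes and become entangled with particles inside. They postulate a five-qubit operator with overlapping entangled triples and report that it violates monogamy.

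Such operators are easy to write down. Jia, Song and Kaszlikowski proved that every compatible family of marginals has a Hermitian extension of unit trace~\cite{jia}. The harder question is which correlations a process with a given causal structure can produce. The closest result we know is Ref.~\cite{qsost}. It shows that two \emph{pure} maximally entangled marginals with a common event force the third pair to be a mixture of a unitary evolution and its reverse, and it leaves a monogamy bound for imperfect entanglement open. Sharp bounds for imperfect entanglement are known when all systems are spacelike, from the theory of cloning and extendibility~\cite{werner,kkr,jv,storage}.

In this paper we give such bounds for PDOs with a definite causal order, for maximally entangled pairs and for GHZ states of any size and weights. Theorem~\ref{law} is a monogamy inequality in which each partner enters with an exponent fixed by its causal relation to the exterior system. Theorem~\ref{attain} shows that the inequality is asymptotically complete for a large class of causal orders. Theorem~\ref{exact} gives the exact trade-off in finite dimension. It shows that Eq.~\eqref{ckw} fails by an unbounded amount even when the partners lie in causally disconnected holes. Theorem~\ref{binary} gives the asymptotically exact trade-off for the three overlapping triples of Ref.~\cite{mitra}.

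Section~\ref{sec2} defines the model, and Section~\ref{sec3} proves the general results. Section~\ref{sec4} applies them to a binary before and after its interiors come into causal contact. Section~\ref{sec5} discusses what remains open. All results are analytic.

\section{Background}\label{sec2}

Consider a finite set of events with a causal partial order $\prec$. Distinct unrelated events are \emph{spacelike}, written $k\parallel l$. Each event carries a system of dimension $d=2^n$. A \emph{realization} consists of a unit vector $\psi$ in a Hilbert space $\mathcal H$ and a unital $*$-representation $\pi_k$ of the $d\times d$ matrices for each event, such that
\begin{equation}
[\pi_k(a),\pi_l(b)]=0\qquad\text{whenever }k\parallel l .
\end{equation}
Every network of quantum channels that respects $\prec$ has this form in the Heisenberg picture, once the state is purified and the channels are dilated. Arbitrary memory and initial correlations are allowed. We write $\langle X\rangle=\langle\psi|X|\psi\rangle$, $e_{ij}=|i\rangle\langle j|$ and $E^k_{ij}=\pi_k(e_{ij})$.

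At each event one may measure a Pauli string $\sigma$, with the two projectors $\Pi_\pm=(1\pm\pi_k(\sigma))/2$, as in Refs.~\cite{fjv,liu}. Put $A\circ B=(AB+BA)/2$. Then $\Pi_+X\Pi_+-\Pi_-X\Pi_-=\pi_k(\sigma)\circ X$. The PDO $P$ records the mean products of outcomes, so by linearity
\begin{equation}\label{pdo}
\Tr[P\,a_1\otimes\cdots\otimes a_m]=\big\langle\pi_{k_1}(a_1)\circ\big(\pi_{k_2}(a_2)\circ(\cdots\circ\pi_{k_m}(a_m))\big)\big\rangle .
\end{equation}
The events are listed in any order compatible with $\prec$. The choice does not matter, since $A\circ(B\circ X)=B\circ(A\circ X)$ for commuting $A$ and $B$. Tracing out an event means leaving it unmeasured.

Having a realization is a restriction. The operator proposed in Ref.~\cite{mitra} is
\begin{equation}\label{old}
\tfrac1{32}\big[I+\Sigma_{123}-\Sigma_{143}-\Sigma_{413}-\Sigma_{253}-\Sigma_{523}\big],\qquad
\Sigma_{ijk}=X_iX_jX_k+Y_iY_jY_k+Z_iZ_jZ_k .
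\end{equation}
Since $\Sigma_{143}=\Sigma_{413}$, it assigns the mean $-2$ to a product of three outcomes $\pm1$. As written it therefore has no realization. We keep its physical aim, which is GHZ entanglement of one exterior particle with several interior groups, and optimize over all realizations.

We call the exterior event $o$ the \emph{hub}. A \emph{cell} $K$ is a nonempty set of other events, none of which precedes $o$. This is automatic for events behind a horizon. We use the following terms.
\begin{itemize}
\item A cell is \emph{shielded} if all its events are spacelike to $o$, and \emph{exposed} otherwise. We set $\epsilon_K=1$ in the first case and $\epsilon_K=2$ in the second.
\item A cell is \emph{flat} if its events are mutually spacelike.
\item Two cells are \emph{separated} if every event of one is spacelike to every event of the other.
\end{itemize}
Fix a probability distribution $(p_j)$ on $d$ labels. The target state and the fidelity of a cell are
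\begin{equation}
|g_K\rangle=\sum_j\sqrt{p_j}\,|j\rangle^{\otimes(1+|K|)},\qquad F_K=\langle g_K|P_{oK}|g_K\rangle,\qquad q=\max_jp_j .
\end{equation}
For $n$ copies of the usual GHZ state, $q=2^{-n}$. A one-event cell with Boltzmann weights describes a truncated Hawking pair. We also write $\phi=\sum_j\sqrt{p_j}|jj\rangle$.

For an ordering $\omega=(k_1,\dots,k_r)$ of $K$, with reverse $\bar\omega$, define
\begin{equation}
L^\omega_{ij}=E^{k_1}_{ij}\cdots E^{k_r}_{ij},\qquad W^\omega=\sum_{ij}\sqrt{p_ip_j}\,E^o_{ij}L^\omega_{ij}.
\end{equation}
If the events of $K$ are represented by commuting algebras, these do not depend on $\omega$, and we write $L^K_{ij}$ and $W_K$.

\begin{lemma}\label{order}
$F_K$ is a convex combination of the numbers $\re\langle W^\omega\rangle$.
\end{lemma}

\begin{proof}
List $o$ first in Eq.~\eqref{pdo} and expand the products. This writes $F_K$ as an average over orderings of $\frac12\sum_{ij}\sqrt{p_ip_j}\langle E^o_{ij}L^\omega_{ij}+L^\omega_{ij}E^o_{ij}\rangle$. Since $(L^{\bar\omega}_{ij})^\dagger=L^\omega_{ji}$, this equals $\frac12\langle W^\omega+(W^{\bar\omega})^\dagger\rangle$. Now take real parts, using that $F_K$ is real.
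\end{proof}

The product $A\circ B$ is symmetric. For one-event cells, Lemma~\ref{order} and all upper bounds below therefore hold even if the event precedes $o$.

Our constructions use the next lemma. Private ancillas in fixed states are added as needed and are left out of the notation.

\begin{lemma}\label{complete}
Let $J$ be an isometry from $\mathbb C^d\otimes\mathbb C^d$ into a finite-dimensional space, and let $r\ge1$. After adding an ancilla, that space carries commuting representations $\pi,\pi_1,\dots,\pi_r$ with
\[
\pi(a)J=J(a\otimes1),\qquad \pi_1(e_{ij})\cdots\pi_r(e_{ij})J=J(1\otimes e_{ij}).
\]
\end{lemma}

\begin{proof}
Choose the ancilla so that the dimension is divisible by $d^{r+1}$. Identify the space with $(\mathbb C^d)^{\otimes(r+1)}\otimes\mathcal K$ by a unitary that sends $J|i,j\rangle$ to $|i\rangle|j\rangle^{\otimes r}|0\rangle$. Let the representations act on the $r+1$ factors.
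\end{proof}

\section{Analysis}\label{sec3}

\subsection{The monogamy law}

\begin{theorem}\label{law}
In every realization, any $m$ pairwise separated cells satisfy
\begin{equation}\label{main}
\sum_{K\ \mathrm{shielded}}|F_K|+\sum_{K\ \mathrm{exposed}}F_K^2\;\le\;1+(m-1)\delta ,
\end{equation}
with $\delta=q^{1/4}$. If all the cells are flat, one may take $\delta=q$.
\end{theorem}

The sizes of the cells and the causal order inside them are arbitrary. When all cells are flat and shielded, Eq.~\eqref{main} reduces to the known bound for density operators~\cite{kkr,jv,storage}. The proof bounds a sum by pairwise overlaps, a device familiar from monogamy games~\cite{tfkw}. The new step is to find operators with small overlaps although the hub and the cells need not commute.

\begin{proof}
\emph{Step 1: factorization.} Define maps from $\mathcal H$ to $\mathcal H\otimes\mathbb C^d\otimes\mathbb C^d$ by
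\begin{equation}
V\xi=\sum_{ij}\sqrt{p_j}\,E^o_{ji}\xi\otimes|ij\rangle,\qquad
U^\omega\xi=\sum_{ij}\sqrt{p_i}\,L^\omega_{ij}\xi\otimes|ij\rangle .
\end{equation}
Then $V^\dagger V=\sum_{ij}p_jE^o_{ii}=1$ and $V^\dagger U^\omega=W^\omega$. Matrix units are contractions, so
\begin{equation}\label{last}
(L^\omega_{ij})^\dagger L^\omega_{ij}\le E^{k_r}_{jj}.
\end{equation}
Summing with the weights $p_i$ gives $\|U^\omega\|\le1$, and hence $\|W^\omega\|\le1$.

\emph{Step 2: one contraction for each cell.} By Lemma~\ref{order}, each cell has an ordering for which $W=W^\omega$ obeys $|F_K|\le|\langle W\rangle|$.

If $K$ is exposed, put $R_K=U^\omega$. Then $\|R_K^\dagger V\psi\|^2=\|W^\dagger\psi\|^2\ge F_K^2$.

If $K$ is shielded, then $W^\dagger=W^{\bar\omega}$. The polar decomposition and the Cauchy--Schwarz inequality give
\[
|\langle W\rangle|^2\le\langle(W^\dagger W)^{1/2}\rangle\,\langle(WW^\dagger)^{1/2}\rangle .
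\]
After reversing $\omega$ if necessary, we have $|F_K|\le\langle(WW^\dagger)^{1/2}\rangle$. Put $R_K=V(WW^\dagger)^{1/4}$. Then $\|R_K^\dagger V\psi\|^2\ge|F_K|$.

The operator $\sum_KR_KR_K^\dagger$ has the same norm as the block matrix $[R_K^\dagger R_{K'}]$. Each $R_K$ is a contraction, so
\begin{equation}\label{block}
\sum_K|F_K|^{\epsilon_K}\le\Big\|\sum_KR_KR_K^\dagger\Big\|\le1+(m-1)\max_{K\ne K'}\|R_K^\dagger R_{K'}\| .
\end{equation}

\emph{Step 3: overlaps.} For an event $k$, define the projector $Q_k=\sum_iE^k_{ii}\otimes e_{ii}\otimes1$. If $k\parallel o$, then $\Pi_k=\sum_iE^o_{ii}E^k_{ii}$ is also a projector, and $Q_kV=V\Pi_k$. We need three facts.

(i) If $k$ is the first event in the ordering chosen for $K$, then $Q_kR_K=R_K$. For exposed $K$ this follows from $E^k_{ii}L^\omega_{ij}=L^\omega_{ij}$. For shielded $K$ the same identity gives $\Pi_kW=W$, and hence $\Pi_k(WW^\dagger)^{1/4}=(WW^\dagger)^{1/4}$.

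(ii) If $K'$ is exposed and $k$ is spacelike to all its events, then $\|Q_kR_{K'}\|\le q^{1/2}$. Indeed, $E^k_{ii}$ commutes with the operators $L_{ij}$ of $K'$. If $l$ is the last event in the ordering of $K'$, Eq.~\eqref{last} gives
\[
R_{K'}^\dagger Q_kR_{K'}=\sum_{ij}p_iE^k_{ii}L_{ij}^\dagger L_{ij}\le\sum_{ij}p_iE^k_{ii}E^l_{jj}=\sum_ip_iE^k_{ii}\le q .
\]

(iii) If $K'$ is shielded and $k$ is spacelike to $o$ and to all events of $K'$, then $\|Q_kR_{K'}\|\le q^{1/4}$. Here the operators $W$ and $L_{ij}$ of $K'$ satisfy
\[
\Pi_kWW^\dagger\Pi_k=\sum_ip_iE^o_{ii}E^k_{ii}\sum_jp_jL_{ij}L_{ij}^\dagger\le q .
\]
Therefore $\|Q_kR_{K'}\|^2=\|\Pi_k(WW^\dagger)^{1/2}\Pi_k\|\le\|\Pi_kWW^\dagger\Pi_k\|^{1/2}\le q^{1/2}$.

Given two separated cells, name them so that $K'$ is exposed if either one is. Let $k$ be the first event of $K$. By (i), $\|R_K^\dagger R_{K'}\|\le\|Q_kR_{K'}\|$. By (ii) or (iii), this is at most $q^{1/4}$.

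\emph{Step 4: flat cells.} Now $L^K_{ij}L^K_{ab}=\delta_{ja}L^K_{ib}$ and $(L^K_{ij})^\dagger=L^K_{ji}$. Write $U_K$ for $U^\omega$. For shielded $K$, the operator $W_K$ is a projector, and
\[
\sqrt{p_j}\,E^o_{ji}W_K=\sqrt{p_ip_j}\sum_b\sqrt{p_b}\,E^o_{jb}L^K_{ib}=\sqrt{p_i}\,L^K_{ij}W_K .
\]
Thus $R_K=VW_K=U_KW_K$. For every pair of cells it follows that $\|R_K^\dagger R_{K'}\|\le\|U_K^\dagger U_{K'}\|$. Finally,
\begin{equation}\label{swap}
U_K^\dagger U_{K'}=S\sum_ip_iL^K_{ii},\qquad S=\sum_{ij}L^K_{ji}L^{K'}_{ij}.
\end{equation}
The operator $S$ is Hermitian and $S^2=\sum_{ij}L^K_{jj}L^{K'}_{ii}$ is a projector. So the overlap is at most $q$.
\end{proof}

\subsection{Processes that attain the law}

Write $K<K'$ if every event of $K$ precedes every event of $K'$. We call a finite family of disjoint cells \emph{regular} if
\begin{enumerate}
\item any two cells are either separated or ordered by $<$;
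\item every exposed cell lies wholly in the future of $o$;
\item ordered cells are both shielded or both exposed.
\end{enumerate}
This covers any number of causally disconnected black holes, each spacelike to the hub or in its future, with any partial order of cells inside each hole. Cells may branch and merge. An \emph{antichain} is a set of pairwise separated cells, and the \emph{width} is the largest size of an antichain.

\begin{theorem}\label{attain}
For a regular family, let $\mathcal R$ be the set of vectors $f\ge0$ with
\begin{equation}\label{anti}
\sum_{K\in\mathcal A}f_K^{\epsilon_K}\le1\qquad\text{for every antichain }\mathcal A .
\end{equation}
Let $\mathcal F$ be the set of $f\ge0$ such that some realization has $F_K\ge f_K$ for all $K$. For every $d$ and $(p_j)$,
\begin{equation}
\mathcal R\subseteq\mathcal F\subseteq\big(1+(m-1)\delta\big)\mathcal R ,
\end{equation}
where $m$ is the width and $\delta$ is as in Theorem~\ref{law}. In particular $\mathcal F$ converges to $\mathcal R$ as $q\to0$.
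\end{theorem}

\begin{proof}
The second inclusion follows from Theorem~\ref{law}. For the first, let $f\in\mathcal R$ and $x_K=f_K^{\epsilon_K}$.

We use a standard consequence of the theorems of Dilworth and Chv\'atal~\cite{dilworth,chvatal}. A nonnegative vector on a finite partial order whose sum on every antichain is at most $1$ is a convex combination of indicator vectors of chains, the empty chain included. Thus
\[
x_K=\sum_{C\ni K}\lambda_C,\qquad\sum_C\lambda_C=1,\qquad\lambda_C\ge0 .
\]
By regularity each chain is wholly exposed or wholly shielded. We count the empty chain as exposed and let $\alpha$ be the total weight of exposed chains. If $\alpha$ is $0$ or $1$, the corresponding part of the construction is omitted. Cells with $x_K=0$ are represented on private ancillas, which gives $F_K\ge0$.

\emph{Exposed cells.} Give each exposed chain a wire $\mathbb C^d\otimes\mathbb C^d$ in the state $\phi$, and let $\Omega$ be the product state of the wires. For $\eta\perp\phi$, let $\eta_C$ be $\Omega$ with wire $C$ replaced by $\eta$. Every real unit vector $u=(u_C)$ defines an isometry
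\begin{equation}\label{J}
J_u\phi=\Omega,\qquad J_u\eta=\sum_Cu_C\eta_C,\qquad\text{with}\quad\langle J_{u'}\eta'|J_u\eta\rangle=(u'\cdot u)\langle\eta'|\eta\rangle .
\end{equation}
For an exposed cell put $u^K_C=\sqrt{\lambda_C/x_K}$ if $K\in C$, and $u^K_C=0$ otherwise. Apply Lemma~\ref{complete} on the wires of the chains through $K$. It gives commuting representations for the events of $K$ with $L^K_{ij}\Omega=J_{u^K}(1\otimes e_{ij})\phi$. Separated cells share no chain, so their algebras commute.

Put also $b_C=\sqrt{\lambda_C/\alpha}$, so that $b\cdot u^K=\sqrt{x_K/\alpha}$. Lemma~\ref{complete} gives a representation $\pi'$ on all the wires with $\pi'(a)\Omega=J_b(a\otimes1)\phi$.

\emph{Shielded cells.} Prepare a pair $AB$ in the state $\phi$, and a flag in the state $\sum_C\sqrt{\lambda_C/(1-\alpha)}\,|C\rangle$, summed over shielded chains. If the flag shows a chain through $K$, the cell encodes $B$ by $|j\rangle\mapsto|j\rangle^{\otimes|K|}$ and presents these registers as its events. Otherwise it presents private ancillas. Separated cells use $B$ on disjoint flag values, so their algebras commute.

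\emph{The hub.} Add a qubit in the state $\gamma=\sqrt{1-\alpha}\,|0\rangle+\sqrt\alpha\,|1\rangle$, and let $\psi$ be the product of all the states prepared so far. Choose a qubit unitary $y$ with $y|1\rangle=\gamma$, and set
\begin{align*}
\tilde\pi(a)&=|0\rangle\langle0|\otimes a_A+|1\rangle\langle1|\otimes\pi'(a),\\
Y&=1\otimes|\Omega\rangle\langle\Omega|+y\otimes(1-|\Omega\rangle\langle\Omega|),\\
\pi_o(a)&=Y\tilde\pi(a)Y^\dagger .
\end{align*}
The shielded cells share no register with the hub or with the exposed cells. All required commutation relations therefore hold. Note that $Y\psi=\psi$.

\emph{Fidelities.} Let $K$ be shielded. Since $Y$ commutes with its algebras, we may replace $\pi_o$ by $\tilde\pi$. Then $W_K$ is a projector, block diagonal in the qubit and the flag. It has the value $1$ on the branch where the qubit is $0$ and the flag passes through $K$. That branch has probability $x_K$, so $F_K\ge x_K=f_K$.

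Let $K$ be exposed. Write
\[
(1\otimes e_{ij})\phi=p_i\delta_{ij}\phi+\eta_{ij},\qquad(e_{ji}\otimes1)\phi=p_i\delta_{ij}\phi+\eta'_{ij}.
\]
Both $\eta_{ij}$ and $\eta'_{ij}$ are orthogonal to $\phi$, and $\langle\eta'_{ij}|\eta_{ij}\rangle=\sqrt{p_ip_j}-p_i^2\delta_{ij}$. Suppressing the unchanged registers, we have
\[
L^K_{ij}\psi=p_i\delta_{ij}\psi+\gamma\otimes J_{u^K}\eta_{ij}.
\]
The vector $E^o_{ji}\psi$ has overlap $p_i\delta_{ij}$ with $\psi$. Its component with the wires orthogonal to $\Omega$ is $\sqrt\alpha\,\gamma\otimes J_b\eta'_{ij}$. Hence
\[
\langle E^o_{ji}\psi|L^K_{ij}\psi\rangle=p_i^2\delta_{ij}+\sqrt{x_K}\,\big(\sqrt{p_ip_j}-p_i^2\delta_{ij}\big).
\]
Multiplying by $\sqrt{p_ip_j}$ and summing gives $F_K=f_K+(1-f_K)\sum_ip_i^3\ge f_K$.
\end{proof}

If each cell is regarded as one laboratory, this process is a local circuit. Each laboratory applies a unitary, presents its registers, and undoes the unitary. An exposed wire leaves the hub and visits the cells of its chain in order. The flag serves only as a control, so copies of it can be distributed beforehand and used to route $B$.

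\subsection{The exact optimum in finite dimension}

We now take $p_j=1/d$ and define the visibility $t_K=(d^2F_K-1)/(d^2-1)$. For $N$ flat separated shielded cells, the best common visibility is the cloning value $(N+d)/[N(d+1)]$~\cite{werner,kkr}.

\begin{theorem}\label{exact}
Consider $N$ flat, pairwise separated cells lying wholly in the future of $o$, and let $s\in[0,1]^N$. A realization with $t_K\ge s_K$ for all $K$ exists if and only if
\begin{equation}\label{ell}
(d+1)\Big(\sum_Kw_Ks_K\Big)^2\le d\sum_Kw_K^2+\Big(\sum_Kw_K\Big)^2\qquad\text{for all }w\ge0 .
\end{equation}
The realization can be chosen so that every marginal is the density operator
\begin{equation}\label{marg}
P_{oK}=t_K|g_K\rangle\langle g_K|+\frac{1-t_K}{d^2}\;1\otimes\sum_je_{jj}^{\otimes|K|}.
\end{equation}
For any regular family of flat exposed cells of width $N$, the best common visibility is
\begin{equation}\label{root}
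t=\sqrt{\frac{N+d}{N(d+1)}} .
\end{equation}
\end{theorem}

\begin{proof}
Let $G$ be the $N\times N$ matrix with $1$ on the diagonal and $1/(d+1)$ elsewhere. It is positive definite, and Eq.~\eqref{ell} reads $w\cdot s\le\sqrt{w^TGw}$. Let $\sigma_0=1,\sigma_1,\dots,\sigma_{d^2-1}$ be the Pauli strings. They satisfy
\[
\sum_\mu\sigma_\mu^T\otimes\sigma_\mu=d\sum_{ij}e_{ij}\otimes e_{ij},\qquad
\sum_\mu\sigma_\mu\otimes\sigma_\mu=d\sum_{ij}e_{ji}\otimes e_{ij}.
\]

\emph{Necessity.} Put $L_K(a)=\sum_{ij}a_{ij}L^K_{ij}$. This is a $*$-homomorphism, and $L_K(1)$ is a projector. Define
\begin{equation}\label{vec}
v=\frac1{\sqrt{d^2-1}}\bigoplus_{\mu\ne0}\pi_o(\sigma_\mu^T)\psi,\qquad
z_K=\frac1{\sqrt{d^2-1}}\bigoplus_{\mu\ne0}L_K(\sigma_\mu)\psi .
\end{equation}
Then $\|v\|=1$ and $\|z_K\|\le1$. Lemma~\ref{order} gives $d^2F_K=\langle L_K(1)\rangle+(d^2-1)\re\langle v|z_K\rangle$, so $t_K\le\re\langle v|z_K\rangle$. For $K\ne K'$, the operator $S$ of Eq.~\eqref{swap} has spectrum in $\{0,\pm1\}$. Therefore
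\begin{equation}\label{pair}
\langle z_K|z_{K'}\rangle=\frac{\langle dS-S^2\rangle}{d^2-1}\le\frac1{d+1}.
\end{equation}
For $w\ge0$ we obtain $w\cdot s\le\|\sum_Kw_Kz_K\|\le\sqrt{w^TGw}$.

\emph{Sufficiency.} Let $w$ maximize $w\cdot s$ subject to $w\ge0$ and $w^TGw=1$, and call the maximum $\kappa\le1$. The function $w'\cdot s-\kappa\sqrt{w'^TGw'}$ is nonpositive for $w'\ge0$ and vanishes at $w$. Its partial derivatives at $w$ are therefore nonpositive, which gives $s_K\le\kappa(Gw)_K\le(Gw)_K$.

Let $\psi$ purify the maximally mixed state on the symmetric subspace of $N$ qudits. Each qudit is maximally mixed, and each pair is in the state $(1+\mathrm{SWAP})/[d(d+1)]$. For $\mu,\nu\ne0$ we thus have
\[
\langle\sigma^K_\mu\rangle=0,\qquad\langle\sigma^K_\mu\sigma^{K'}_\nu\rangle=G_{KK'}\delta_{\mu\nu}.
\]
So the vectors $\xi_0=\psi$ and $\xi_\mu=\sum_Kw_K\sigma_\mu^K\psi$ are orthonormal. The vectors $(\sigma_\mu^T\otimes1)\phi$ form an orthonormal basis. By Lemma~\ref{complete} there is a representation with $\pi_o(\sigma_\mu^T)\psi=\xi_\mu$.

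After the hub event, send qudit $K$ to cell $K$ and encode it by $|j\rangle\mapsto|j\rangle^{\otimes|K|}$. For the encoded qudit, the one-event means vanish and
\[
\re\langle\pi_o(\sigma_\mu^T)\psi|\sigma^K_\nu\psi\rangle=(Gw)_K\delta_{\mu\nu}\qquad(\mu,\nu\ne0).
\]
The encoding takes place after the hub event, so $P_{oK}$ is supported on the code space. This proves Eq.~\eqref{marg} with $t_K=(Gw)_K$. It is a density operator, since $0\le(Gw)_K\le1$ by the Cauchy--Schwarz inequality for $G$.

\emph{Common visibility.} Equal weights on a largest antichain give Eq.~\eqref{root} as an upper bound. Equal weights in the construction attain it for $N$ separated cells. By Dilworth's theorem, a family of width $N$ is a union of $N$ disjoint chains. Sending one qudit along each chain attains the bound for the whole family.
\end{proof}

The cloning bound does not apply to this process, because the hub is initially entangled with the rest of the system. Its later correlations combine a common cause with a direct one.

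For qubits, Eq.~\eqref{root} gives
\begin{equation}
F=\frac14\left(1+\sqrt{\frac{3(N+2)}{N}}\right).
\end{equation}
For three qubits, $F>1/2$ certifies genuine tripartite entanglement, and $F>3/4$ certifies entanglement of the GHZ class~\cite{acin}. The exterior qubit can therefore be genuinely tripartite entangled with a pair inside each of arbitrarily many disconnected holes. This fidelity exceeds $3/4$ for up to five holes, whereas density operators cannot exceed $3/4$ even for two. Table~\ref{tab} collects some values.

The concurrence between the hub and the encoded qubit of each cell in Eq.~\eqref{marg} is $C=(3t-1)/2$. For a binary,
\begin{equation}
C_{o1}^2+C_{o2}^2=\frac{7-2\sqrt6}{2}\approx1.05 .
\end{equation}
For $N$ holes the sum exceeds $N(2-\sqrt3)/2$. These violations of Eq.~\eqref{ckw} come from a physical process, and every marginal involved is an ordinary density operator.

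\begin{table}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & Separated, shielded (known) & Separated, exposed & Cells in one chain\\
\hline
Qubits, $N=2$ & $3/4$ & $(1+\sqrt6)/4$ & $1$\\
Qubits, $N\to\infty$ & $1/2$ & $(1+\sqrt3)/4$ & $1$\\
$q\to0$, $N$ fixed & $1/N$ & $1/\sqrt N$ & $1$
\end{tabular}
\end{ruledtabular}
\caption{Best common GHZ fidelity of the hub with $N$ flat cells. The last row also holds for cells with any internal causal order.}\label{tab}
\end{table}

\section{Black hole mergers as a context}\label{sec4}

We return to the five events of Ref.~\cite{mitra}. Event $3$ is the hub, events $1$ and $4$ lie in the first hole, and events $2$ and $5$ lie in the second. The triples in Eq.~\eqref{old} correspond to the overlapping cells $\{1,2\}$, $\{1,4\}$ and $\{2,5\}$.

\begin{theorem}\label{binary}
Suppose $\{1,4\}$ and $\{2,5\}$ are separated, with any causal order inside each. Let the four interior events be all spacelike to the hub $(\epsilon=1)$ or all in its future $(\epsilon=2)$. Then every realization satisfies
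\begin{equation}\label{bin}
|F_{12}|^\epsilon+|F_{14}|^\epsilon+|F_{25}|^\epsilon\le1+2q^{1/4}.
\end{equation}
Conversely, if $f\ge0$ and $f_{12}^\epsilon+f_{14}^\epsilon+f_{25}^\epsilon\le1$, some realization has $F_K\ge f_K$ for all three cells. If instead $2\prec4$ and $1\prec5$, all three fidelities can equal $1$.
\end{theorem}

\begin{proof}
The bound~\eqref{block} does not use separation. The cell $K=\{1,2\}$ is flat, so fact (i) in the proof of Theorem~\ref{law} holds for both $k=1$ and $k=2$. Use $k=2$ against $K'=\{1,4\}$ and $k=1$ against $K'=\{2,5\}$. Fact (ii) or (iii) bounds each overlap by $q^{1/4}$. The remaining two cells are separated. This proves Eq.~\eqref{bin}.

For the converse with $\epsilon=1$, use five distinct registers and prepare $g_K$ on the hub and cell $K$ with probability at least $f_K$.

For $\epsilon=2$, put the four interior registers and one auxiliary register in the state $\psi=\sum_j\sqrt{p_j}|j\rangle^{\otimes5}$. For $i\ne j$, let $\theta^K_{ij}$ be the product state with label $i$ on $K$ and label $j$ on the other three registers. These vectors are orthonormal and are orthogonal to every $|j\rangle^{\otimes5}$. Moreover
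\[
L^K_{ij}\psi=\sqrt{p_j}\,\theta^K_{ij}\quad(i\ne j),\qquad L^K_{jj}\psi=\sqrt{p_j}\,|j\rangle^{\otimes5}.
\]
Choose $c_K\ge f_K$ with $\sum_Kc_K^2=1$. Define an isometry by $J|jj\rangle=|j\rangle^{\otimes5}$ and $J|ji\rangle=\sum_Kc_K\theta^K_{ij}$ for $i\ne j$. Then $J\phi=\psi$, and Lemma~\ref{complete} gives a hub with $E^o_{ji}\psi=\sqrt{p_i}\,J|ji\rangle$. Hence
\[
F_K=\sum_jp_j^2+c_K\sum_{i\ne j}p_ip_j\ge c_K .
\]

For the last claim, prepare the GHZ state on three registers for the events $1,2,3$, and take $\pi_4=\pi_2$ and $\pi_5=\pi_1$. Each triple then consists of the same three registers.
\end{proof}

As $q\to0$, the best common fidelity of the three triples is thus $1/3$ for shielded holes and $1/\sqrt3$ for exposed holes. It reaches $1$ once the interiors can exchange systems, as they may after a merger.

The causal contact required by given fidelities can also be quantified. The next statement uses the Gram matrix method for sequential measurements~\cite{budroni}. It is a PDO counterpart, for imperfect entanglement, of the theorem of Ref.~\cite{qsost}.

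\begin{proposition}\label{gram}
Let $o,k,l$ be three events in any causal order, with visibilities $t_k$ and $t_l$ for $p_j=1/d$. Put $\tau=(d^2-1)^{-1}\sum_{\mu\ne0}\Tr[P_{kl}\,\sigma_\mu\otimes\sigma_\mu]$. Then
\begin{equation}\label{tri}
(\tau-t_kt_l)^2\le(1-t_k^2)(1-t_l^2).
\end{equation}
If the three events form a chain, every triple in $[-1,1]^3$ obeying Eq.~\eqref{tri} is attained.
\end{proposition}

\begin{proof}
For one-event cells, $v,z_k,z_l$ in Eq.~\eqref{vec} are unit vectors. The real parts of their inner products are $t_k$, $t_l$ and $\tau$. Equation~\eqref{tri} says that this real Gram matrix has nonnegative determinant.

Conversely, any such triple consists of the inner products of three unit vectors $b,u,u'\in\mathbb R^3$. Use three wires, and represent $o,k,l$ by applying Lemma~\ref{complete} to $J_b,J_u,J_{u'}$. No commutation is required. For $\mu\neq0$ the vector $(\sigma_\mu^T\otimes1)\phi=(1\otimes\sigma_\mu)\phi$ is orthogonal to $\phi$, so Eq.~\eqref{J} gives the required values.
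\end{proof}

The identity channel has $\tau=1$, while spacelike events obey $\tau\le1/(d+1)$ by Eq.~\eqref{pair}. Visibilities with
\[
t_kt_l-\sqrt{(1-t_k^2)(1-t_l^2)}>\frac1{d+1}
\]
therefore certify that $k$ and $l$ are causally related.

\section{Conclusions \& Discussions}\label{sec5}

A PDO that comes from a process still obeys monogamy. A partner spacelike to the hub contributes its fidelity to Eq.~\eqref{main}, and a causally related partner contributes the square. This is enough to break the CKW inequality across disconnected black holes, and Theorem~\ref{exact} gives the largest visibilities that can be shared in this way.

The same law limits the proposed resolution of the information paradox. Let the hub be a late Hawking mode. Let its interior partner and its purifier in the early radiation be two mutually spacelike events. Wherever the hub is placed in time, $F_1^2+F_2^2\le1+q$. The common fidelity is then at most $1/\sqrt2$ in the limit of large entanglement, and at most $(1+\sqrt6)/4$ for Bell pairs. Temporal correlations can make both fidelities close to $1$ only if the interior partner and the radiation are themselves causally related. This makes the picture of Ref.~\cite{grudka} quantitative.

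Our results are kinematic. They do not show that gravitational dynamics produces the optimal processes, and they assume a definite causal order. Two mathematical questions also remain. Theorem~\ref{law} holds when a shielded cell precedes an exposed one, but we have not shown that the antichain inequalities are then sufficient. For cells with internal timelike relations, we have determined the optimum only as $q\to0$, and the exponent in the error term $q^{1/4}$ may not be the best possible.

\end{document}
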